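\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Hn}{\mathbb{H}^n}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\Isom}{Isom}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Latt\`es rigidity on contact manifolds]{Latt\`es rigidity of uniformly quasiregular maps on contact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a closed contact manifold of dimension $2n+1$ whose universal cover is not a rational homology sphere. We show that every uniformly quasiregular self-map of $M$ of degree at least two, in the sub-Riemannian sense, is a Latt\`es map. That is, $M$ is a quotient of the Heisenberg group by a crystallographic group, and the map is induced by an expanding similarity. The assumption on the universal cover cannot be dropped.

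As a consequence, a simply connected closed contact manifold with such a map has the real cohomology ring of a circle bundle over a product of complex projective spaces. In particular, the connected sum of $k \geq 1$ copies of $\Sp^2\times\Sp^3$ carries a contact structure with such a map if and only if $k=1$.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed, connected manifold of dimension $2n+1$ with a contact structure $\xi=\ker\theta$. A metric on $\xi$ turns $M$ into a sub-Riemannian manifold of Hausdorff dimension $Q=2n+2$, modelled on the Heisenberg group $\Hn$. A continuous map $f\colon M\to M$ is \emph{$K$-quasiregular} if it is weakly contact, belongs to the horizontal Sobolev class $W^{1,Q}$, and satisfies
\begin{equation}\label{eq:qr}
|Df|^Q\leq KJ_f
\end{equation}
almost everywhere. Here $Df$ is the horizontal differential and $J_f$ is the Jacobian. We call $f$ \emph{uniformly quasiregular} if it is neither constant nor injective and one $K$ works for all its iterates $f^j$. This property does not depend on the metric on $\xi$.

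On Riemannian manifolds, the problem of finding all spaces which support such dynamics is the generalized Lichnerowicz problem of Martin, Mayer, and Peltonen \cite{MMP}. Kangasniemi found strong cohomological restrictions in \cite{K1,K2}. In \cite{K1} he asked whether every uniformly quasiregular map of a manifold other than a rational homology sphere is of Latt\`es type.

The sub-Riemannian theory was initiated by Balogh, F\"assler, and Peltonen \cite{BFP}, and by F\"assler, Lukyanenko, and Peltonen \cite{FLP}. These papers construct uniformly quasiregular maps on spheres and lens spaces, and show that invariant conformal structures exist. The authors of \cite{FLP} ask whether a manifold with such a map receives a non-constant quasiregular map from its tangent group, and whether maps from a Carnot group have cohomological obstructions. The closest topological restriction that we know in the literature is due to F\"assler, Lukyanenko, and Tyson \cite{FLT}: if a contact $3$-manifold receives a non-constant quasiregular map from $\mathbb{H}^1$, then its fundamental group has growth of order at most four.

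In this paper we settle the Latt\`es question for contact manifolds of every dimension. We say that a uniformly quasiregular $f\colon M\to M$ is a \emph{Latt\`es map} if there exist
\begin{itemize}
\item a discrete cocompact subgroup $\Gamma\subset\Isom(\Hn)$,
\item a surjective quasiregular map $h\colon\Hn\to M$ whose fibers are the orbits of $\Gamma$, and
\item a similarity $A$ of $\Hn$ with ratio greater than one,
\end{itemize}
such that $f\circ h=h\circ A$. In this case $M$ is homeomorphic to $\Gamma\backslash\Hn$.

\begin{thm}\label{thm:main}
Let $M$ be a closed, connected contact manifold whose universal cover is not a rational homology sphere. Then every uniformly quasiregular map $f\colon M\to M$ is a Latt\`es map.
\end{thm}

The assumption holds in particular when $\pi_1(M)$ is infinite. It cannot be omitted. Indeed, a Latt\`es map has empty Fatou set, whereas the maps on lens spaces in \cite[Theorem 1.1]{FLP} have Cantor Julia sets.

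Theorem \ref{thm:main} rests on the following criterion, which needs no topological assumption. It is a contact counterpart of Zdunik's characterization \cite{Zd} of rational Latt\`es maps.

\begin{thm}\label{thm:density}
A uniformly quasiregular map $f$ of a closed, connected contact manifold $M$ is a Latt\`es map if and only if there exists a non-negative $\rho\in L^1(M)\setminus\{0\}$ with
\begin{equation}\label{eq:rho}
(\rho\circ f)\,J_f=(\deg f)\,\rho \quad\text{almost everywhere.}
\end{equation}
\end{thm}

\subsection{Topological consequences}

A quotient $\Gamma\backslash\Hn$ is a manifold only for special groups $\Gamma$. Hence Theorem \ref{thm:main} gives obstructions which apply to all contact structures on a manifold at once.

\begin{thm}\label{thm:top}
Let $M$ be a closed, connected contact manifold of dimension $2n+1\geq5$ which admits a uniformly quasiregular map.
\begin{enumerate}
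\item For $k\leq n$ we have $b_k(M)\leq\binom{2n}{k}-\binom{2n}{k-2}$.
\item For $M$ or for a double cover of $M$, the Betti numbers $b_k$ with odd $k\leq n$ are even. If $n$ is even, this holds for $M$ itself.
\item If $M$ is simply connected, then $H^*(M;\R)$ is isomorphic to the cohomology ring of the circle bundle over $\C P^{n_1}\times\dots\times\C P^{n_r}$ whose Euler class is the sum of the hyperplane classes, for some partition $n=n_1+\dots+n_r$. In particular, $b_2(M)\leq n-1$.
\end{enumerate}
The bound $b_2\leq n-1$ is attained for every $n\geq2$, and for $n=2$ it is attained by $\Sp^2\times\Sp^3$.
\end{thm}

\begin{cor}
For $n\geq2$, no contact structure on $\mathbb{T}^{2n+1}$ or on $\Sp^1\times\Sp^{2n}$ admits a uniformly quasiregular map. For $k\geq1$, the manifold $\#^k(\Sp^2\times\Sp^3)$ has a contact structure with a uniformly quasiregular map if and only if $k=1$.
\end{cor}

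Our results do not decide which contact manifolds covered by rational homology spheres admit uniformly quasiregular maps, nor do they list all groups $\Gamma$ which occur.

\subsection{The method}

The normalized pullback by $f$ is an isometry on the Lebesgue space of the conformal exponent, and cohomology forces this isometry to have eigenvectors. In the Riemannian setting, this principle and the invariant conformal structure are applied to $p$-harmonic forms in \cite{K1,K2}. We apply it to densities instead. This has the advantage that no differential form is ever pulled back by a non-smooth contact map. The link with cohomology is an estimate for smooth approximations of $f$, based on Rumin's representatives \cite{Ru} and on counting weights as in Gromov \cite{Gr2}.

Given $\rho$ as in \eqref{eq:rho}, we construct a measurable metric on $\xi$ which $f$ expands by a constant factor, and zoom in at a typical point. Zooming at a point of approximate continuity goes back to Tukia \cite{Tu}, and was used at conical points of uniformly quasiregular maps by Martin and Mayer \cite{MM}. We do not assume that conical points exist. Both the convergence of the rescaled iterates and the non-triviality of their limit are deduced from \eqref{eq:rho}.

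\subsection{Structure of this paper}

Section \ref{sec:prelim} collects the prerequisites. In Sections \ref{sec:cohom} and \ref{sec:exist} we show that the assumption of Theorem \ref{thm:main} produces a solution of \eqref{eq:rho}. In Section \ref{sec:zoom} we construct the map $h$, and in Section \ref{sec:proof} we prove Theorems \ref{thm:main} and \ref{thm:density}. Section \ref{sec:top} contains the proof of Theorem \ref{thm:top}.

\section{Quasiregular maps on contact manifolds}\label{sec:prelim}

\subsection{Contact geometry}

We orient $M$ by $\theta\wedge(d\theta)^n$ and denote the corresponding measure by $m$. An inner product on $\xi_x$ is \emph{compatible} if some symplectic basis of $(\xi_x,d\theta)$ is orthonormal for it. Replacing $d\theta$ by $-d\theta$ does not change this condition. We fix a smooth compatible metric $g_0$ on $\xi$. Balls and diameters refer to its Carnot--Carath\'eodory distance, and $\nabla$ is the horizontal gradient. Covers of $M$ carry the lifted structures.

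We write $\Hn=\C^n\times\R$ with coordinates $(z,t)$. Its contact form is $\theta_{\mathbb H}=dt+\frac12\sum(x_i\,dy_i-y_i\,dx_i)$, its metric is $g_{\mathbb H}=|dz|^2$, and its dilations are $\delta_r(z,t)=(rz,r^2t)$. We denote the measure of $\theta_{\mathbb H}\wedge(d\theta_{\mathbb H})^n$ also by $m$. The group $\Isom(\Hn)$ is generated by the left translations, by $U(n)$, and by $(z,t)\mapsto(\bar z,-t)$. The last map reverses orientation if $n$ is even. All Darboux charts below identify $\theta$ with $\theta_{\mathbb H}$.

The space $M$ is geodesic and Ahlfors $Q$-regular, and it supports a Poincar\'e inequality \cite{Je}. We use the following consequence, which is a case of \cite[Theorem 5.9]{HK}.

\begin{lemma}\label{lem:loewner}
For each $\tau\in(0,1)$ there is $c>0$ with the following property. Let $B\subset M$ be a closed ball of radius $R\leq\diam M$. Let $E\subset B$ be a continuum with $\diam E\geq\tau R$, and let $T\subset B$ be compact with $m(T)\geq\tau R^Q$. Then $\int|\nabla u|^Q\,dm\geq c$ for every Lipschitz function $u$ with $u\geq1$ on $E$ and $u\leq0$ on $T$. The same holds in the universal cover of $M$ for small $R$.
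\end{lemma}

For a compact subset $E$ of an open set $U$, let $\capa(U,E)$ be the infimum of $\int|\nabla u|^Q\,dm$ over Lipschitz functions $u$ with compact support in $U$ and with $u\geq1$ on $E$. A logarithmic test function gives
\begin{equation}\label{eq:ring}
\capa\bigl(B(x,\sigma r),\bar B(x,r)\bigr)\leq C(\log\sigma)^{1-Q},\qquad\sigma\geq2,
\end{equation}
in $\Hn$, in $M$, and for $\sigma r\leq1$ in the covers of $M$.

\subsection{Basic properties}

Quasiregular maps between domains of $\Hn$, of $M$, or of its covers are defined by \eqref{eq:qr}, with the Sobolev condition read locally in Darboux charts. For such a map $F$ we have almost everywhere $DF^*d\theta=\lambda\,d\theta$ on $\xi$, where $\lambda$ is a scalar and $J_F=\lambda^{n+1}$. With respect to compatible metrics, the product of the $2n$ singular values of $DF$ is therefore $J_F^{2n/Q}$.

We use the following facts. For $\Hn$, the first three are in \cite{HH,Da,Vo}; see also \cite[Section 5]{KMX}. They are local, and so pass to manifolds. For the fourth, see \cite{MV} in $\Hn$ and \cite{GW} in general. The equivalence of our definition with the metric one of \cite{FLP} is treated in \cite{GW,GNWX}.

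\begin{enumerate}
\item[(F1)] A non-constant quasiregular $F$ is open, discrete, and sense-preserving, and $J_F>0$ almost everywhere. Images and preimages of null sets are null, and the branch set $B_F$ is null. For measurable $u\geq0$,
\[
\int_E(u\circ F)J_F\,dm=\int u(y)\,\#(F^{-1}(y)\cap E)\,dm(y).
\]
Compositions and local inverses are quasiregular, with controlled $K$, and the chain rule holds almost everywhere.
\item[(F2)] A locally uniform limit of $K$-quasiregular maps is quasiregular, possibly constant.
\item[(F3)] In a Darboux chart of the target, the components of $z\circ F$ satisfy the Caccioppoli inequality
\[
\int\chi^Q|DF|^Q\,dm\leq C\int|z\circ F-z_0|^Q|\nabla\chi|^Q\,dm
\]
for cut-off functions $\chi$ and all $z_0\in\C^n$. Hence, if $K$-quasiregular maps $F_j$ converge locally uniformly to a constant, then $J_{F_j}\to0$ in $L^1_{\loc}$.
\item[(F4)] If $F$ is non-constant and $K$-quasiregular near the compact set $\bar U$, then $\capa(F(U),F(E))\leq C\capa(U,E)$. Here $C$ depends only on $K$ and $M$.
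\end{enumerate}

By the Chernavskii--V\"ais\"al\"a theorem, the closed set $B_F$ has topological codimension at least two; see \cite{Ri}. Note also that a uniformly quasiregular map has degree at least two by (F1).

\subsection{Images of balls}

\begin{lemma}\label{lem:cover}
Let $F$ be a $K$-quasiregular map into $M$, defined near a ball $\bar B(x,\sigma r)$ of $M$ or of $\Hn$. Let $E=F(\bar B(x,r))$.
\begin{enumerate}
\item There are $\sigma$ and $C$, depending only on $K$ and $M$, for which
\[
(\diam E)^Q\leq C\int_{B(x,\sigma r)}J_F\,dm.
\]
\item Given $\varepsilon,\eta>0$, there is $\sigma=\sigma(K,M,\varepsilon,\eta)$ such that $\diam E\geq\varepsilon$ implies $m\bigl(M\setminus F(B(x,\sigma r))\bigr)<\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $F$ is non-constant. Fix $\tau\in(0,1)$, let $R\leq\diam M$ satisfy $\tau R\leq\diam E\leq R$, and put
\[
T=\bar B(F(x),R)\setminus F(B(x,\sigma r)).
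\]
This set is compact. By (F4) and \eqref{eq:ring}, there is a Lipschitz function which is at least one on $E$, vanishes on $T$, and has $Q$-energy at most $C(\log\sigma)^{1-Q}$. If $\sigma$ is large in terms of $K$, $M$, and $\tau$, then Lemma \ref{lem:loewner} gives $m(T)<\tau R^Q$.

For (1), take $R=\diam E$, and take $\tau$ so small that balls of radius $R$ have measure at least $2\tau R^Q$. Then $m(F(B(x,\sigma r)))\geq\tau R^Q$, and we apply (F1). For (2), take $R=\diam M$ and $\tau$ small.
\end{proof}

\section{A cohomological estimate}\label{sec:cohom}

Define the \emph{weight} of the degree $k$ by
\[
w(k)=k\quad\text{for }k\leq n,\qquad w(k)=k+1\quad\text{for }k\geq n+1.
\]
Then $w(k)+w(2n+1-k)=Q$. Using the Reeb field, we split $v\in TM$ into its horizontal part $v_\xi$ and its vertical part $\theta(v)$. For $0<r\leq1$, we define the norm
\[
|v|_r=r^{-1}|v_\xi|+r^{-2}|\theta(v)|,
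\]
and use the same notation for the induced norms on forms.

\begin{lemma}[Rumin \cite{Ru}]\label{lem:rumin}
Every class in $H^k(M;\R)$ contains a smooth closed form $\alpha$ with $|\alpha|_r\leq Cr^{w(k)}$ for all $r\leq1$.
\end{lemma}

\begin{proof}
For $k\leq n$, any representative will do. For $k\geq n+1$, multiplication by $d\theta$ maps $\wedge^{k-2}\xi^*$ onto $\wedge^k\xi^*$. Given a closed form $\alpha$, we may thus choose a smooth $\eta$ with $d\theta\wedge\eta=\alpha$ on $\xi$. The form $\alpha-d(\theta\wedge\eta)$ vanishes on $\xi$. It is therefore divisible by $\theta$, and has the required bound.
\end{proof}

We fix a norm on the finite-dimensional space $H^*(M;\R)$.

\begin{prop}\label{prop:cohom}
Let $1\leq k\leq2n$ and $a\in H^k(M;\R)$. Every $K$-quasiregular map $F\colon M\to M$ satisfies
\[
\|F^*a\|\leq C\int_MJ_F^{w(k)/Q}\,dm,
\]
where $C$ depends only on $K$, $M$, and $a$.
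\end{prop}

\begin{proof}
Write $w=w(k)$. Let $\alpha$ represent $a$, and let $\beta$ represent a class $b$ of degree $2n+1-k$, both chosen as in Lemma \ref{lem:rumin}. By Poincar\'e duality, it suffices to bound $\langle F^*a\cup b,[M]\rangle$ for each fixed $b$.

For small $r$, take a maximal $r$-separated set $\{x_i\}\subset M$. We translate and dilate a fixed bump function in finitely many Darboux charts, and divide by the sum. This gives a smooth partition of unity $\{\phi_i\}$ of bounded overlap, with $\phi_i$ supported in $B(x_i,C_0r)$ and with
\[
|d\phi_i(v)|\leq C|v|_r.
\]
Embed $M$ smoothly in a Euclidean space, and let $\Pi$ be a smooth retraction of a tubular neighborhood onto $M$. For small $r$, the map
\[
F_r=\Pi\Bigl(\sum_i\phi_iF(x_i)\Bigr)
\]
is well defined, smooth, and homotopic to $F$.

Fix $x\in M$, and put $y=F(x)$, $p=\sum\phi_i(x)F(x_i)$, and $s=s(x)=\diam F(\bar B(x,C_0r))$. We may assume that $0<s\leq1$. Since $\sum d\phi_i=0$, the differential of $F_r$ at $x$ is
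\[
dF_r=\sum_id\phi_i\otimes v_i,\qquad v_i=d\Pi_p\bigl(F(x_i)-y\bigr).
\]
Only indices with $x\in B(x_i,C_0r)$ contribute, and for these $|(v_i)_\xi|\leq Cs$.

We claim that also $|\theta(v_i)|\leq Cs^2$. Let $\Theta=\Pi^*\theta$, and join $y$ to $F(x_i)$ by a horizontal path $c$ in $M$ of length at most $s$. Then $\Theta_{c(t)}(c'(t))=0$, and $\Theta_p-\Theta_{c(t)}=O(s)$ in the ambient coordinates. Hence
\[
\theta(v_i)=\Theta_p(F(x_i)-y)=\int\bigl(\Theta_p-\Theta_{c(t)}\bigr)(c'(t))\,dt=O(s^2).
\]

It follows that $|dF_r(v)|_s\leq C|v|_r$, and so $|F_r^*\alpha|_r\leq Cs^w$. Moreover, $|\beta|_r\leq Cr^{Q-w}$, and the $|\cdot|_r$-norm of the volume form is comparable to $r^Q$. The density of $F_r^*\alpha\wedge\beta$ at $x$ is therefore at most $C(s/r)^w$.

Let $J_r(x)$ be the mean of $J_F$ over $B(x,\sigma C_0r)$, with $\sigma$ as in Lemma \ref{lem:cover}(1). That lemma gives $(s(x)/r)^Q\leq CJ_r(x)$. Thus
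\[
|\langle F^*a\cup b,[M]\rangle|=\Bigl|\int_MF_r^*\alpha\wedge\beta\Bigr|\leq C\int_MJ_r^{w/Q}\,dm.
\]
As $r\to0$, we have $J_r\to J_F$ in $L^1(M)$ by Lebesgue differentiation in a doubling space. Since $w/Q<1$, the claim follows.
\end{proof}

\section{Existence of an invariant density}\label{sec:exist}

From now on, $f\colon M\to M$ is uniformly quasiregular and
\[
\Lambda=(\deg f)^{1/Q}>1.
\]

\begin{lemma}\label{lem:nilp}
The group $\pi_1(M)$ is virtually nilpotent.
\end{lemma}

\begin{proof}
We follow the argument of Varopoulos \cite[Chapter X]{VSC}; see \cite{FLT} for a version on contact $3$-manifolds. Suppose that the claim fails. By Gromov's theorem \cite{Gr1} and \cite[Chapter VI]{VSC}, the group then satisfies Sobolev inequalities of all dimensions. In particular, $\|a\|_{\ell^\infty}\leq C\|\nabla a\|_{\ell^Q}$ for finitely supported functions $a$ on its Cayley graph.

Let $u$ be a compactly supported Lipschitz function on the universal cover $\widetilde M$. We apply the above to the means of $u$ over the translates of a fixed large ball. Together with the Poincar\'e inequality, this yields
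\[
\|u\|_{L^Q(B)}\leq C\|\nabla u\|_{L^Q(\widetilde M)}
\]
for all unit balls $B$. Fix a small $\varepsilon>0$, and suppose that $u\geq1$ on a continuum $E$ of diameter at least $\varepsilon$. If $\|\nabla u\|_{L^Q}$ is small, then $u\leq1/2$ on most of a ball of radius $\varepsilon$ centered on $E$. Applying Lemma \ref{lem:loewner} to $2u-1$ and a subcontinuum of $E$, we conclude that
\begin{equation}\label{eq:hyp}
\capa(\widetilde M,E)\geq c(\varepsilon)>0.
\end{equation}

The iterates of $f$ have distinct degrees, so they are not equicontinuous. Hence there are $\varepsilon>0$, radii $r_i\to0$, and iterates of $f$ which map closed balls of radius $r_i$ to sets of diameter at least $\varepsilon$. Lift these iterates and balls to $\widetilde M$. By (F4) and \eqref{eq:ring}, the resulting image continua $E_i$ satisfy $\capa(\widetilde M,E_i)\leq C(\log(1/r_i))^{1-Q}$. This contradicts \eqref{eq:hyp}.
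\end{proof}

\begin{prop}\label{prop:exist}
If the universal cover of $M$ is not a rational homology sphere, then \eqref{eq:rho} has a non-negative solution $\rho\in L^1(M)\setminus\{0\}$.
\end{prop}

\begin{proof}
We first find a finite cover $M'\to M$ to which $f$ lifts, and for which $H^k(M';\R)\neq0$ for some $1\leq k\leq2n$. If $\pi_1(M)$ is finite, we take the universal cover. Otherwise, Lemma \ref{lem:nilp} provides a subgroup of finite index $l$ with positive first Betti number. The intersection of all subgroups of index at most $l$ is normal, has finite index, and is mapped into itself by every endomorphism. We let $M'$ be the corresponding cover.

The lift $f'$ is uniformly quasiregular and has degree $\Lambda^Q$. Choose classes $a$ and $b$ on $M'$, of degrees $k$ and $2n+1-k$, with $\langle a\cup b,[M']\rangle=1$. Let $w=w(k)$ and $F=(f')^j$. By Proposition \ref{prop:cohom} and H\"older's inequality,
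\begin{align*}
\Lambda^{jQ}=\langle F^*a\cup F^*b,[M']\rangle
&\leq C\int_{M'}J_F^{w/Q}\,dm\int_{M'}J_F^{1-w/Q}\,dm\\
&\leq C\Lambda^{j(Q-w)}\int_{M'}J_F^{w/Q}\,dm.
\end{align*}
Since $J_F$ is the lift of $J_{f^j}$, there is $c>0$ such that
\begin{equation}\label{eq:lower}
\int_M\Lambda^{-jw}J_{f^j}^{w/Q}\,dm\geq c\quad\text{for all }j.
\end{equation}

Now define
\[
Uu=\Lambda^{-w}(u\circ f)\,J_f^{w/Q}.
\]
By (F1), this is a linear isometry of $L^{Q/w}(M)$ into itself, and $U^j1$ is the integrand in \eqref{eq:lower}. As $1<Q/w<\infty$, the mean ergodic theorem shows that the Ces\`aro means of $U^j1$ converge in norm to a function $u\geq0$ with $Uu=u$. By \eqref{eq:lower}, we have $\int u\,dm\geq c$. The function $\rho=u^{Q/w}$ solves \eqref{eq:rho}.
\end{proof}

\section{Construction of the linearizing map}\label{sec:zoom}

In this section we make no topological assumption on $M$. We fix a non-negative solution $\rho\in L^1(M)\setminus\{0\}$ of \eqref{eq:rho}, and put $\mu=\rho\,m$. By (F1) and \eqref{eq:rho}, the finite measure $\mu$ is $f$-invariant.

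\subsection{An invariant metric}

The next lemma is a version of the invariant conformal structure theorem of \cite{IM} and \cite{FLP}. We include a proof, since we need the structure to be compatible with $d\theta$.

\begin{lemma}\label{lem:structure}
There is a measurable compatible metric $\bar g$ on $\xi$, uniformly comparable to $g_0$, such that $f^*\bar g=J_f^{2/Q}\bar g$ almost everywhere.
\end{lemma}

\begin{proof}
The compatible inner products on $\xi_x$ form a copy $S_x$ of the non-positively curved symmetric space $\mathrm{Sp}(2n,\R)/U(n)$. For almost every $x$, the normalized pullback $J_f(x)^{-2/Q}Df(x)^*$ is an isometry $S_{f(x)}\to S_x$. The points
\[
g_j(x)=J_{f^j}(x)^{-2/Q}\bigl((f^j)^*g_0\bigr)(x)\in S_x
\]
lie within a bounded distance of $g_0(x)$, independently of $j$ and $x$. The above isometry sends $g_j(f(x))$ to $g_{j+1}(x)$.

The function $q\mapsto\limsup_j\dist(q,g_j(x))^2$ is continuous, proper, and uniformly convex on $S_x$. Let $\bar g(x)$ be its unique minimizer. It depends measurably on $x$ and stays within a bounded distance of $g_0(x)$. Shifting the index $j$ does not change the function, and so $\bar g$ is invariant.
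\end{proof}

We define the possibly degenerate measurable metric $g=\rho^{2/Q}\bar g$. Then
\begin{equation}\label{eq:expand}
f^*g=\Lambda^2g.
\end{equation}
We call a quasiregular map $h\colon\Hn\to M$ \emph{isometric} if $h^*g=g_{\mathbb H}$ almost everywhere. Taking determinants, we see that such a map satisfies
\begin{equation}\label{eq:unitjac}
(\rho\circ h)J_h=1.
\end{equation}
The aim of this section is to prove the following.

\begin{prop}\label{prop:h}
After multiplying $\rho$ by a positive constant, there exists an isometric quasiregular map $h\colon\Hn\to M$.
\end{prop}

\subsection{The rescaled iterates}

Choose an increasing function $\Phi>0$ with $\Phi(t)\to\infty$ as $t\to\infty$ and with $\int\Phi(\rho)\,d\mu<\infty$. Put
\[
a_j(x)=\Lambda^{jQ}\int_{B(x,\Lambda^{-j})}\Phi(\rho\circ f^j)\,d\mu.
\]
By Fubini's theorem and the invariance of $\mu$, we have $\int a_j\,dm\leq C\int\Phi(\rho)\,d\mu$. Thus $\liminf a_j<\infty$ almost everywhere, by Fatou's lemma.

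We choose a Lebesgue point $x_0$ of $\rho$ and $\bar g$ at which $\rho(x_0)>0$ and $\liminf a_j(x_0)<\infty$. We restrict $j$ to a subsequence along which $a_j(x_0)$ is bounded. Multiplying $\rho$ by a constant and rescaling the argument of $\Phi$, we may assume that $\rho(x_0)=1$.

Let $\varphi$ be a Darboux parametrization with $\varphi(0)=x_0$. After composing it with a linear symplectic map, we may assume that $\varphi^*\bar g=g_{\mathbb H}$ at the origin. Define
\[
h_j=f^j\circ\varphi\circ\delta_{\Lambda^{-j}},\qquad\rho_j=(\rho\circ h_j)J_{h_j}.
\]
The maps $h_j$ are quasiregular with a common constant, on balls which exhaust $\Hn$. By \eqref{eq:rho}, we have $\rho_j=\rho\circ\varphi\circ\delta_{\Lambda^{-j}}$. Similarly, \eqref{eq:expand} shows that $h_j^*g$ equals $(\varphi^*g)\circ\delta_{\Lambda^{-j}}$ in a left-invariant frame. Consequently,
\begin{equation}\label{eq:conv}
\rho_j\to1\ \text{ in }L^1_{\loc}(\Hn),\qquad h_j^*g\to g_{\mathbb H}\ \text{ locally in measure.}
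\end{equation}

\begin{lemma}\label{lem:limit}
A subsequence of $(h_j)$ converges locally uniformly to a non-constant quasiregular map $h\colon\Hn\to M$.
\end{lemma}

\begin{proof}
Choose $\eta>0$ so that $m(T)<\eta$ implies $\mu(T)<\mu(M)/2$. Choose $R>0$ so that balls of radius $R$ in $\Hn$ have measure less than $\mu(M)/2$. Given $x\in\Hn$, we obtain from (F1) and \eqref{eq:conv} that
\[
\mu\bigl(h_j(B(x,R))\bigr)\leq\int_{B(x,R)}\rho_j\,dm<\mu(M)/2
\]
for large $j$. Hence $h_j(B(x,R))$ omits a set of $m$-measure at least $\eta$. Given $\varepsilon>0$, Lemma \ref{lem:cover}(2) now provides $\sigma$ such that $\diam h_j(\bar B(x,R/\sigma))<\varepsilon$ for large $j$. So the sequence is equicontinuous, and by (F2) a subsequence converges to a quasiregular map $h$.

Let $B$ be a ball centered at the origin, so small that $\varphi(\delta_{\Lambda^{-j}}B)\subset B(x_0,\Lambda^{-j})$ for all large $j$. A change of variables gives
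\[
\int_B\Phi(\rho\circ h_j)\rho_j\,dm\leq a_j(x_0)\leq C.
\]
Splitting $B$ according to whether $\rho\circ h_j\leq t$, we obtain for every $t>0$ that
\[
\int_B\rho_j\,dm\leq t\int_BJ_{h_j}\,dm+\frac{C}{\Phi(t)}.
\]
If $h$ were constant, then (F3) and \eqref{eq:conv} would give $m(B)\leq C/\Phi(t)$ for all $t$, which is impossible.
\end{proof}

\subsection{Passing to the limit}

Since $g$ is only measurable, it is not clear that $h_j^*g$ converges to $h^*g$. We therefore work with the local inverses, whose target carries the smooth metric $g_{\mathbb H}$.

\begin{proof}[Proof of Proposition \ref{prop:h}]
Let $h$ be as in Lemma \ref{lem:limit}, and let $x\notin B_h$. Choose a ball $V$ around $x$ such that $h$ is injective on $\bar V$. Let $V'$ be a connected open neighborhood of $h(x)$ with compact closure in $h(V)$.

For large $j$, the map $h_j|V$ has degree one over $V'$. As $h_j$ is open, discrete, and sense-preserving, each $y\in V'$ has exactly one preimage $\psi_j(y)\in V$. The maps $\psi_j\colon V'\to V$ are quasiconformal with a common constant, and they converge uniformly to $\psi=(h|V)^{-1}$. We have
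\[
\int_{V'}|D\psi_j|^Q\,dm\leq C\int_{V'}J_{\psi_j}\,dm\leq Cm(V).
\]
Since $D\psi_j$ is the horizontal derivative of $z\circ\psi_j$, it follows that $D\psi_j\to D\psi$ weakly in $L^Q(V')$.

Fix $\varepsilon>0$, and let $E_j\subset V$ be the set where the inequality $g_{\mathbb H}\leq(1+\varepsilon)^2h_j^*g$ fails. By \eqref{eq:conv}, we have $m(E_j)\to0$. Thus
\[
\int_{\psi_j^{-1}(E_j)}|D\psi_j|^Q\,dm\leq Cm(E_j)\to0.
\]
Almost everywhere outside $\psi_j^{-1}(E_j)$, we have $|D\psi_j(v)|\leq(1+\varepsilon)|v|_g$ for all horizontal $v$. This pointwise condition defines a closed convex subset of $L^Q$, and the distance from $D\psi_j$ to this subset tends to zero. Hence the weak limit $D\psi$ belongs to it. Letting $\varepsilon\to0$, we obtain
\begin{equation}\label{eq:short}
|D\psi(v)|\leq\rho^{1/Q}|v|_{\bar g}\quad\text{almost everywhere in }V'.
\end{equation}

Next, let $\chi$ be continuous with compact support in $\psi(V')$. For large $j$, this support lies in $\psi_j(V')$. By dominated convergence, (F1), and \eqref{eq:conv},
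\[
\int_{V'}\chi\circ\psi\,d\mu=\lim_j\int_{V'}\chi\circ\psi_j\,d\mu=\lim_j\int\chi\rho_j\,dm=\int\chi\,dm.
\]
Therefore $J_\psi=\rho$ almost everywhere in $V'$.

The product of the $2n$ singular values of $D\psi$ with respect to $\bar g$ and $g_{\mathbb H}$ is thus $\rho^{2n/Q}$. By \eqref{eq:short}, none of them exceeds $\rho^{1/Q}$, so they all equal $\rho^{1/Q}$. This means that $\psi^*g_{\mathbb H}=g$, that is, $h^*g=g_{\mathbb H}$ almost everywhere near $x$. Since $B_h$ is null, $h$ is isometric.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:density}}\label{sec:proof}

We keep the notation of Section \ref{sec:zoom}. The following lemma replaces analytic continuation.

\begin{lemma}\label{lem:unique}
Let $h_1,h_2\colon\Hn\to M$ be isometric quasiregular maps. Suppose that $h_1(x_1)=h_2(x_2)$, where $x_1\notin B_{h_1}$ and $x_2\notin B_{h_2}$. Then $h_1=h_2\circ\gamma$ for some $\gamma\in\Isom(\Hn)$ with $\gamma(x_1)=x_2$.
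\end{lemma}

\begin{proof}
Near $x_1$, compose $h_1$ with the local inverse of $h_2$ at $x_2$. We obtain a quasiconformal map $\gamma$ whose horizontal differential is almost everywhere isometric. Hence $\gamma$ and its inverse are locally $1$-Lipschitz, and $\gamma$ preserves distances near $x_1$. An isometry between open subsets of a Carnot group is the restriction of an affine isometry \cite{LO}. So $\gamma$ extends to a sense-preserving element of $\Isom(\Hn)$. After replacing $h_2$ by $h_2\circ\gamma$, we may assume that $h_1=h_2$ near $x_1$.

The set $D=\Hn\setminus(B_{h_1}\cup B_{h_2})$ is open, dense, and connected, as its complement has codimension at least two. Let $O$ be the interior of $\{x\in D:h_1(x)=h_2(x)\}$, and let $x\in D\cap\bar O$. Then $h_1(x)=h_2(x)$. By the first paragraph, the local composition $h_2^{-1}\circ h_1$ near $x$ is the restriction of an affine isometry. This isometry is the identity on a non-empty open subset of $O$, and therefore everywhere. Thus $x\in O$. It follows that $O=D$, and so $h_1=h_2$.
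\end{proof}

Let $h$ be as in Proposition \ref{prop:h}, and put
\[
\Gamma=\{\gamma\in\Isom(\Hn):h\circ\gamma=h\}.
\]

\begin{lemma}\label{lem:gamma}
The group $\Gamma$ is discrete and cocompact, its orbits are the fibers of $h$, and $h$ is surjective.
\end{lemma}

\begin{proof}
If $\gamma\in\Gamma$ fixes a point $x\notin B_h$, then it preserves a small ball on which $h$ is injective, and so it is the identity. As the fibers of $h$ are discrete, $\Gamma$ is discrete. Hence it acts properly.

Suppose that $h(x)=h(y)$. Since $h$ is open and $h(B_h)$ is null, there are $x_i\to x$ and $y_i\to y$ with $h(x_i)=h(y_i)\notin h(B_h)$. Lemma \ref{lem:unique} provides $\gamma_i\in\Gamma$ with $\gamma_ix_i=y_i$. By properness, some $\gamma$ occurs infinitely often among the $\gamma_i$, and then $\gamma x=y$. So the fibers are the orbits.

For cocompactness, let
\[
v(x,r)=\mu\bigl(h(B(x,r))\bigr),\qquad\nu(x,r)=\#\{\gamma\in\Gamma:\dist(\gamma x,x)<r\}.
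\]
Each point has at most $\nu(x,2r)$ preimages in $B(x,r)$. Almost every point of $h(B(x,2r))$ has at least $\nu(x,2r)$ preimages in $B(x,4r)$. Hence (F1) and \eqref{eq:unitjac} give
\[
v(x,2r)\leq\frac{m(B(x,4r))}{\nu(x,2r)}=4^Q\frac{m(B(x,r))}{\nu(x,2r)}\leq4^Qv(x,r).
\]
Suppose that $\Gamma$ is not cocompact. Then there are points $x_i$ whose distances $R_i$ from the orbit of the origin satisfy $R_1\geq1$ and $R_{i+1}>3R_i$. The sets $h(B(x_i,R_i/2))$ are pairwise disjoint, and
\[
v(x_i,R_i/2)\geq4^{-2Q}v(x_i,2R_i)\geq4^{-2Q}v(0,1)>0.
\]
This contradicts $\mu(M)<\infty$.

Finally, $h(\Hn)$ is now both compact and open, so it equals $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:density}]
Suppose that $\rho$ exists, and let $h$ and $\Gamma$ be as above. By \eqref{eq:expand}, the quasiregular map $h'=f\circ h\circ\delta_{1/\Lambda}$ is also isometric. Choose a point of $h'(\Hn)$ outside the null set $h(B_h)\cup h'(B_{h'})$. Since $h$ is surjective, Lemma \ref{lem:unique} applies and gives $h'=h\circ\gamma$ for some $\gamma\in\Isom(\Hn)$. Thus $f\circ h=h\circ A$ with $A=\gamma\circ\delta_\Lambda$. By Lemma \ref{lem:gamma}, $f$ is a Latt\`es map.

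Conversely, let $f$ be a Latt\`es map with data $(\Gamma,h,A)$, and let $L$ be the ratio of $A$. The Jacobian $J_h$ is $\Gamma$-invariant, so \eqref{eq:unitjac} defines a positive function $\rho$ almost everywhere on $M$. Its integral is the covolume of $\Gamma$. The chain rule applied to $f\circ h=h\circ A$ gives $(\rho\circ f)J_f=L^Q\rho$, and integration shows that $L^Q=\deg f$.
\end{proof}

Theorem \ref{thm:main} now follows by combining Proposition \ref{prop:exist} with Theorem \ref{thm:density}.

\section{Consequences of Latt\`es rigidity}\label{sec:top}

\subsection{The obstructions}

Let $n\geq2$, and suppose that $M$ admits a uniformly quasiregular map. If the universal cover of $M$ is a rational homology sphere, then so is $M$. In this case parts (1)--(3) of Theorem \ref{thm:top} hold trivially, with $r=1$ in part (3). By Theorem \ref{thm:main}, we may therefore assume that $M$ is homeomorphic to $\Gamma\backslash\Hn$, where $\Gamma$ is discrete, cocompact, and sense-preserving.

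By Auslander's theorem \cite{Au}, the translations in $\Gamma$ form a lattice $\Gamma_0\subset\Hn$ of finite index. Let $W\cong\Gamma/\Gamma_0$ be the finite group of linear parts, and let $\mathfrak h$ be the Lie algebra of $\Hn$. Nomizu's theorem \cite{No} gives an isomorphism of rings
\begin{equation}\label{eq:nomizu}
H^*(M;\R)\cong H^*(\Gamma_0\backslash\Hn;\R)^W\cong H^*(\mathfrak h)^W.
\end{equation}

\begin{lemma}\label{lem:stab}
The linear part of every point stabilizer in $\Gamma$ is contained in $U(n)$ and is generated by complex reflections.
\end{lemma}

\begin{proof}
After conjugation by a translation, a stabilizer $G$ acts orthogonally on $\C^n\times\R=\R^{2n+1}$, and $\R^{2n+1}/G$ is a topological manifold. By Lange's theorem \cite{La}, $G$ is the direct product of a group generated by rotations and of some Poincar\'e groups. Here a rotation is an element whose fixed space has codimension two. A Poincar\'e group is a binary icosahedral group which acts on a $4$-dimensional subspace as a subgroup of $SU(2)$, and trivially on the orthogonal complement.

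A Poincar\'e group contains an element of trace $4\cos(\pi/5)+2n-3$, which is irrational. However, $W$ preserves the lattice in $\C^n$ obtained by projecting $\Gamma_0$, and it acts on $\R$ by $\pm1$. So its elements have integer traces, and $G$ is generated by rotations.

An element of $W\setminus U(n)$ reverses both $t$ and the symplectic form of $\C^n$. Its fixed space is then an isotropic subspace of $\C^n$, and has dimension at most $n<2n-1$. Hence every rotation lies in $U(n)$, where it is a complex reflection.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:top}(1)--(3)]
Let $\omega=d\theta_{\mathbb H}$. For $k\leq n$, we have
\[
H^k(\mathfrak h)=\wedge^k(\R^{2n})^*\big/\bigl(\omega\wedge\wedge^{k-2}(\R^{2n})^*\bigr),
\]
which has dimension $\binom{2n}{k}-\binom{2n}{k-2}$. Thus (1) follows from \eqref{eq:nomizu}.

Let $\Gamma^+\subset\Gamma$ consist of the elements with linear part in $U(n)$. It has index at most two, and it equals $\Gamma$ if $n$ is even. By Lemma \ref{lem:stab}, it contains all point stabilizers. Hence $M^+=\Gamma^+\backslash\Hn$ is a cover of $M$ of degree at most two. The group $U(n)$ preserves the decomposition of $H^k(\mathfrak h)\otimes\C$ into types $(p,q)$, and conjugation exchanges the types $(p,q)$ and $(q,p)$. By \eqref{eq:nomizu} for $\Gamma^+$, the number $b_k(M^+)$ is even for odd $k\leq n$. This proves (2).

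Suppose now that $M$ is simply connected. By Armstrong's theorem \cite{Ar}, $\Gamma$ is generated by its point stabilizers. So $W\subset U(n)$ is a complex reflection group. It fixes no non-zero vector of $\C^n$, because $b_1(M)=0$. Hence $W=W_1\times\dots\times W_r$ and $\C^n=V_1\oplus\dots\oplus V_r$, where $W_i$ is a non-trivial irreducible reflection group on $V_i$. Let $n_i=\dim_\C V_i$.

By a theorem of Steinberg \cite[Section 24]{Ka}, the representations $\wedge^pV_i$, $0\leq p\leq n_i$, are irreducible and pairwise non-isomorphic. By Schur's lemma, the $W_i$-invariant real forms on $V_i$ are therefore the polynomials in its K\"ahler form $\omega_i$. The $W$-invariant part of the cochain algebra of $\mathfrak h$ is thus
\[
\R[\omega_1,\dots,\omega_r]/(\omega_1^{n_1+1},\dots,\omega_r^{n_r+1})\otimes\wedge(\theta_{\mathbb H}),\qquad d\theta_{\mathbb H}=\omega_1+\dots+\omega_r.
\]
This is the standard model of the circle bundle in (3). Its second Betti number is $r-1\leq n-1$.
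\end{proof}

\subsection{Sharpness}

It remains to construct a simply connected example with $b_2=n-1$. Let $X$ be the quotient of $\R^2$ by the maps $z\mapsto\pm z+2v$ with $v\in\Z^2$. It is the double of a square, and $z\mapsto2z$ induces a map $L\colon X\to X$ of degree four.

We identify $X$ with the round sphere by a bilipschitz map of constant Jacobian. To obtain one, first map the square $[-1,1]^2$ onto the unit disc. On the sector $|y|\leq x$, send $(x,y)$ to the point with polar coordinates $(x,\pi y/4x)$, and extend by symmetry. Then map the disc onto a hemisphere by sending the circle of radius $s$ to the parallel at height $1-s^2$. Doubling this map gives the identification. Now $L\colon\Sp^2\to\Sp^2$ is Lipschitz, and
\[
L^*\sigma=4\sigma,\qquad|DL^j|\leq C2^j,
\]
where $\sigma$ is the area form of total area one.

Let $P\to(\Sp^2)^n$ be the principal $\R/\Z$-bundle with a connection form $\theta$ of curvature $\sigma_1+\dots+\sigma_n$. It is a simply connected contact manifold with $b_2(P)=n-1$. For $n=2$, it is the unit tangent bundle of $\Sp^3$, which is $\Sp^2\times\Sp^3$.

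The map $L\times\dots\times L$ multiplies the Euler class by four. It therefore has a lift $f_0\colon P\to P$, Lipschitz in the Riemannian sense, with $f_0(t\cdot p)=4t\cdot f_0(p)$ for $t\in\R/\Z$. The form $f_0^*\theta-4\theta$ descends to a bounded, weakly closed $1$-form on $(\Sp^2)^n$. So it equals $du$ for a Lipschitz function $u$ on the base. The corrected lift $f=(-u)\cdot f_0$ satisfies $f^*\theta=4\theta$ almost everywhere. Thus $f$ is weakly contact, and
\[
J_{f^j}=4^{j(n+1)}=2^{jQ},\qquad|Df^j|\leq C2^j.
\]
Hence $f$ is uniformly quasiregular, of degree $4^{n+1}$. This completes the proof of Theorem \ref{thm:top}.

\end{document}
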